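\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\h}{\operatorname{ht}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title[Escape of mass by counting matrices]{Entropy and escape of mass for
Hilbert modular spaces by counting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kadyrov's inequality between entropy and cusp mass for
a diagonal element acting on a Hilbert modular space. The proof also improves
the error term at height $M$ from $\log\log M/\log M$ to a negative power of $M$.
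\end{abstract}

\maketitle

\section{Introduction}

Probability measures on a non-compact homogeneous space can lose mass in the
limit, and an equidistribution argument usually has to rule this out. For
ergodic measures invariant under a one-parameter unipotent group, the limit has
mass $0$ or $1$ \cite{MS}. There is no such dichotomy for a diagonal element.
M.~Einsiedler, E.~Lindenstrauss, Ph.~Michel and A.~Venkatesh found that in this
case the loss is limited by entropy.

\begin{thm}[\cite{ELMV}]\label{thm:ELMV}
Let $T$ be the time-one map of the geodesic flow on
$\SL_2(\Z)\backslash\SL_2(\R)$. Every weak$^*$ limit of $T$-invariant
probability measures of entropy at least $c$ has mass at least $2c-1$.
\end{thm}

Weak$^*$ limits are taken along subsequences, against continuous functions of
compact support. S.~Kadyrov \cite{Kad} extended Theorem~\ref{thm:ELMV} to number
fields, and the purpose of this note is to give a simpler proof of his result.

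Let $F$ be a number field with ring of integers $\cO$, real places
$\sigma_1,\dots,\sigma_r$ and complex places $\sigma_{r+1},\dots,\sigma_{r+s}$.
Put $\delta_j=1$ for $j\le r$ and $\delta_j=2$ for $j>r$. Let
$$G=\SL_2(\R)^r\times\SL_2(\C)^s,\qquad \Gamma=\SL_2(\cO),\qquad
X=\Gamma\backslash G,$$
where $\Gamma$ is embedded in $G$ by $(\sigma_1,\dots,\sigma_{r+s})$. Fix a
diagonal element $a\in G$, and write $e^{\pm a_j/2}$ for the moduli of the
diagonal entries of its $j$th component. The map $T(x)=xa$ has maximal entropy
$$h=h_{\max}(T)=\sum_{j=1}^{r+s}\delta_j|a_j|,$$
which we assume to be positive. The height function $\h$ of \cite{Kad} is recalled
in \S\ref{sec:prelim}. We write $X_{<M}$ for the relatively compact set
$\{\h<M\}$ and $X_{\ge M}$ for its complement.

\begin{thm}\label{thm:main}
There is a constant $C>0$, depending only on $F$ and $a$, such that, with
$\phi(M)=CM^{-2/(r+s+1)}$,
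\begin{equation}\label{eqn:main}
\mu(X_{<M})\ge 1-\frac{2}{h}\bigl(h-h_\mu(T)\bigr)-\phi(M)
\end{equation}
for every $M>0$ and every $T$-invariant probability measure $\mu$ on $X$.
Consequently, every weak$^*$ limit of $T$-invariant probability measures of
entropy at least $c$ has mass at least $2c/h-1$.
\end{thm}

This contains \cite[Theorem~1.2]{Kad}, which assumes $M>\max\{e^{3h},100\}$ and
whose proof gives $\phi(M)=O(\log\log M/\log M)$. (The arXiv version prints
$+\phi(M)$. For $\phi$ decreasing to zero the sign must be as in
\eqref{eqn:main}, as Haar measure shows.) We do not treat the results of
\cite{Kad} on dimension.

The proof in \cite{Kad} sorts orbits by their visits to the cusps, and then by the
shape of the short vector at each place during each visit. Each class is covered
by Bowen balls through an inductive subdivision of the unstable group. Coverings
of this kind also underlie the results for $\SL_3(\R)$ \cite{EK} and for real rank
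one \cite{EKP}. For the space of lattices, S.~Kadyrov, D.~Kleinbock,
E.~Lindenstrauss and G.~A.~Margulis \cite{KKLM} obtain the covering from integral
inequalities for a height function. They then pass to entropy by ergodic
decomposition, the ergodic theorem and a lemma of Brin--Katok type.

Here we construct no such covering, and we use neither integral inequalities nor
ergodic theorems. An orbit segment of length $n$ with bounded endpoints is
recorded by a single matrix in $\Gamma$ of about the size of $a^n$. There are
$O(e^{hn})$ such matrices. If the segment stays in a cusp, the matrix is
triangular in suitable bases. Its diagonal is then given by a unit, which has
only polynomially many possible values, and its one remaining entry has
$O(e^{hn/2})$ possible values. The theorem follows by multiplying these two counts
along an orbit and summing a geometric series.

Several of the ideas have precedents. Cutting an orbit into cusp excursions goes
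back to \cite{ELMV}, and Lemma~\ref{lem:short} is a form of the uniqueness of
short vectors used there and in \cite{Kad}. The closest arguments come from
negative curvature. F.~Riquelme and A.~Velozo \cite{RV} bound the cost of an
excursion by counting parabolic elements, as one step in a covering by dynamical
balls. S.~Gou\"ezel, B.~Schapira and S.~Tapie \cite{GST} count orbits by means of
Poincar\'e series of excursions; see also \cite{DOP}. Comparing entropy with growth
in the covering group is an idea of A.~Manning \cite{Man}. What we add is that,
for Hilbert modular spaces, the count alone proves the theorem. The several places,
which cause most of the work in \cite{Kad}, enter only through the number of
units.

Section~\ref{sec:prelim} sets up heights and the matrices attached to an orbit.
In \S\ref{sec:ingredients} we state two ingredients and derive
Theorem~\ref{thm:main} from them. They are proved in \S\ref{sec:partitions} and
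\S\ref{sec:mainprop}.

\section{Preliminaries}\label{sec:prelim}

Put $d=r+2s$. We regard $F^2$ as a set of row vectors in
$(\R^2)^r\times(\C^2)^s$, on which $G$ acts from the right. For a vector $v=(v_j)$
and for $g=(g_j)\in G$, let $|v_j|$ be the maximum norm and $|g_j|$ the
corresponding operator norm, and put
$$\|v\|=\prod_j|v_j|^{\delta_j},\qquad \|g\|=\prod_j|g_j|^{\delta_j}.$$
Then $\|vg\|\le\|v\|\,\|g\|$ and $\|a^{\pm1}\|=e^{h/2}$. The \emph{height} of a
point of $X$ is
$$\h(\Gamma g)=\sup\{\|vg\|^{-1}: v\in\cO^2,\ v\ne0\}.$$
A nonzero element of $\cO$ has norm of modulus at least $1$, so $\h(\Gamma)=1$.
Also $\h(xg)\le\|g^{-1}\|\h(x)$. Hence $\h$ is finite and continuous, and
\begin{equation}\label{eqn:speed}
e^{-h/2}\h(x)\le\h(Tx)\le e^{h/2}\h(x).
\end{equation}

Put $M_0=2^de^{h/2}$. We call an $F$-line $\ell\subset F^2$ \emph{short at} $g\in G$
if it contains a nonzero $v\in\cO^2$ with $\|vg\|<M_0^{-1/2}$. Such a line exists
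whenever $\Gamma g\in X_{\ge M_0}$.

\begin{lem}\label{lem:short}
If $\ell$ is short at $g$ and $\ell'$ is short at $gu$, where
$\|u^{-1}\|\le e^{h/2}$, then $\ell=\ell'$. In particular, only finitely many lines
are short at some point of a given compact subset of $G$.
\end{lem}

\begin{proof}
Take $v\in\ell$ and $w\in\ell'$ as in the definition. Since every $g_j$ has
determinant $1$,
$$|\mathrm N_{F/\Q}\det(v,w)|\le 2^d\|vg\|\,\|wg\|
\le 2^de^{h/2}\|vg\|\,\|wgu\|<1.$$
As $\det(v,w)\in\cO$, it vanishes, so $\ell=\ell'$. For the second claim, cover the
compact set by finitely many sets $W$ so small that $\|u^{-1}\|\le e^{h/2}$ for all
$u\in W^{-1}W$. Each $W$ contributes at most one line.
\end{proof}

The next fact is classical. We recall why it holds.

\begin{lem}\label{lem:mahler}
The set $X_{<M}$ is relatively compact.
\end{lem}

\begin{proof}
Let $\Gamma g\in X_{<M}$. The lattice $\cO^2g\subset\R^{2d}$ has fixed covolume and
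no nonzero vector of length less than $M^{-1/d}$. By Mahler's criterion it has a
basis bounded in terms of $M$. Two of the basis vectors are independent over $F$,
so $Ag$ is bounded for some $2\times2$ matrix $A$ over $\cO$ with $q=\det A\neq0$.
The conjugates of $q$ are bounded, so $q$ lies in a finite set. Hence
$A\equiv A_0\pmod q$ for one of finitely many matrices $A_0$ over $\cO$ with
$\det A_0=q$. Then $A_0^{-1}A\in\Gamma$, and $A_0^{-1}Ag$ is a bounded lift of
$\Gamma g$.
\end{proof}

Using local sections over a locally finite cover of $X$ by small balls, fix a
Borel choice of lifts $\tilde x\in G$, with $x=\Gamma\tilde x$, that is bounded on
compact sets. By Lemma~\ref{lem:mahler}, the lifts of $X_{<R}$ lie in a compact
set $\Omega_R\subset G$. For $n\ge0$ define $\gamma_n(x)\in\Gamma$ by
$$\tilde x\,a^n=\gamma_n(x)\,\widetilde{T^nx}.$$
These matrices satisfy
\begin{equation}\label{eqn:cocycle}
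\gamma_{n+n'}(x)=\gamma_n(x)\,\gamma_{n'}(T^nx).
\end{equation}
On the set
$$Y_{R,n}=X_{<R}\cap T^{-n}X_{<R}$$
the map $\gamma_n$ takes its values in the finite set
$\Gamma\cap\Omega_Ra^n\Omega_R^{-1}$.

Constants implied by $\ll$ and $O(\cdot)$ may depend on $F$, $a$ and the choice of
lifts. Any further dependence is shown by a subscript.

\section{Main ingredients and the proof of Theorem~\ref{thm:main}}
\label{sec:ingredients}

Let $\cP_{R,N}$ be the finite partition of $X$ whose atoms are
$X\setminus Y_{R,N}$ and the level sets of $\gamma_N$ in $Y_{R,N}$. The first
ingredient says that the single matrix $\gamma_N$ carries the entropy of $N$ steps.

\begin{lem}\label{lem:entropy}
Every $T$-invariant probability measure $\mu$ on $X$ satisfies
$$h_\mu(T)\le\sup_{R>0}\ \liminf_{N\to\infty}\frac1N H_\mu(\cP_{R,N}).$$
\end{lem}

The second says that each visit to $X_{\ge M}$ divides the number of possible
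matrices by $e^{h/2}$. For a given $M$ write
$$m_N(x)=\#\{0\le n<N: T^nx\in X_{\ge M}\}.$$

\begin{prop}\label{prop:main}
There are constants $C_0$ and $M_*$, depending only on $F$ and $a$, with the
following property. Let $M\ge M_*$ and $\epsilon=C_0M^{-2/(r+s+1)}$. Then for all
$R$, $N$ and $m$,
$$\#\{\gamma_N(x): x\in Y_{R,N},\ m_N(x)=m\}\ll_{R,M}e^{(h+\epsilon)N-hm/2}.$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M\ge M_*$. The set $X\setminus Y_{R,N}$ and the level sets of $m_N$ in
$Y_{R,N}$ form a partition with at most $N+2$ atoms. We condition on it, and use
that entropy is at most the logarithm of the number of atoms.
Proposition~\ref{prop:main} gives
$$H_\mu(\cP_{R,N})\le\log(N+2)
+\int_{Y_{R,N}}\Bigl((h+\epsilon)N-\frac h2\,m_N\Bigr)\,d\mu+O_{R,M}(1).$$
The integrand is nonnegative on all of $X$, so we may integrate over $X$ instead.
By invariance $\int m_N\,d\mu=N\mu(X_{\ge M})$. Lemma~\ref{lem:entropy} now yields
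$$h_\mu(T)\le h+\epsilon-\frac h2\,\mu(X_{\ge M}),$$
which is \eqref{eqn:main} with $C=2C_0/h$. Letting $M\to\infty$ shows that
$h_\mu(T)\le h$. So \eqref{eqn:main} holds trivially for $M<M_*$ once $C$ is
enlarged to make $\phi(M_*)\ge1$.

Finally, let $\mu_\infty$ be a weak$^*$ limit of invariant probability measures of
entropy at least $c$. By Lemma~\ref{lem:mahler} there is $f\in C_c(X)$ with
$1_{X_{<M}}\le f\le1$. Then \eqref{eqn:main} gives
$\mu_\infty(X)\ge\int f\,d\mu_\infty\ge 2c/h-1-\phi(M)$, and we let $M\to\infty$.
\end{proof}

\section{Partitions}\label{sec:partitions}

We prove Lemma~\ref{lem:entropy}. The first step, shrinking atoms to compact sets,
is borrowed from M.~Misiurewicz's proof of the variational principle \cite{Mis}.
Call $u\in G$ \emph{$\eta$-small} if all entries of $u-1$ have modulus less than
$\eta$.

Let $\xi$ be a finite Borel partition of $X$ and let $0<\kappa<1/6$. Choose a
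compact subset of each atom so that their union $K$ has $\mu(K)>1-\kappa$, and
choose $R$ with $K\subset X_{<R}$. These compact sets are disjoint, so there is
$\eta>0$ such that two points of $K$ that differ by an $\eta$-small element lie in
the same atom of $\xi$. Since $\Omega_R$ is compact, we can split $K$ into finitely
many Borel sets such that $\tilde x^{-1}\tilde y$ is $\eta$-small whenever $x$ and
$y$ lie in the same one. Together with $X\setminus K$ they form a partition
$\zeta$. Put
$$\cQ=\cP_{R,N}\vee\zeta\vee T^{-N}\zeta.$$

Suppose that $x,y\in K\cap T^{-N}K$ lie in one atom of $\cQ$, and let
$u=\tilde x^{-1}\tilde y$. Since $\gamma_N(x)=\gamma_N(y)$,
$$a^{-N}ua^N=\bigl(\widetilde{T^Nx}\bigr)^{-1}\,\widetilde{T^Ny}.$$
Thus $u$ and $a^{-N}ua^N$ are both $\eta$-small. As $a$ is diagonal, each entry of
$a^{-n}ua^n-1$ is a geometric progression in $n$, so its modulus is monotone.
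Therefore $a^{-n}ua^n$ is $\eta$-small for all $0\le n\le N$.

Now $T^ny=(T^nx)\,a^{-n}ua^n$. It follows that on
$E_n=K\cap T^{-n}K\cap T^{-N}K$ the atom of $\cQ$ determines the atom of
$T^{-n}\xi$. Since $\mu(X\setminus E_n)<3\kappa$, we get
$$H_\mu(T^{-n}\xi\mid\cQ)\le H_\mu(\{E_n,X\setminus E_n\})+3\kappa\log|\xi|
\le\theta(\kappa),$$
where $\theta(\kappa)$ depends only on $\kappa$ and $|\xi|$ and tends to $0$ with
$\kappa$. Hence
$$H_\mu\Bigl(\bigvee_{n=0}^{N-1}T^{-n}\xi\Bigr)\le H_\mu(\cQ)+N\theta(\kappa)
\le H_\mu(\cP_{R,N})+2\log|\zeta|+N\theta(\kappa).$$
Neither $R$ nor $\zeta$ depends on $N$. Dividing by $N$ and letting $N\to\infty$,
we see that $h_\mu(T,\xi)$ exceeds the right side in Lemma~\ref{lem:entropy} by at
most $\theta(\kappa)$. Let $\kappa\to0$ and take the supremum over $\xi$. \qed

\section{Main proposition}\label{sec:mainprop}

\subsection{Counting matrices}

We first count the matrices for an arbitrary orbit segment and for one that stays
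in a cusp.

\begin{lem}\label{lem:count}
For each $R$ there is $D_R\ge1$ such that, for all $n\ge0$, the map $\gamma_n$ takes
\begin{enumerate}
\item[(i)] at most $D_R\,e^{hn}$ values on $Y_{R,n}$;
\item[(ii)] at most $D_R\,(n+1)^{r+s-1}e^{hn/2}$ values on the set of
$x\in Y_{R,n}$ for which $x,Tx,\dots,T^nx$ all lie in $X_{\ge M_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
Every value $\gamma=\gamma_n(x)$ lies in $\Omega_Ra^n\Omega_R^{-1}$, so
\begin{equation}\label{eqn:size}
|\sigma_j(\gamma)|\ll_R e^{n|a_j|/2}\qquad(1\le j\le r+s).
\end{equation}

(i) Fix a bounded open neighborhood $V$ of $1$ in $G$ whose translates $\gamma V$,
$\gamma\in\Gamma$, are disjoint. If $\gamma$ satisfies \eqref{eqn:size}, so does
every element of $\gamma V$, with a larger constant. The elements of norm at most
$\rho$ have Haar measure $\ll\rho^2$ in $\SL_2(\R)$ and $\ll\rho^4$ in $\SL_2(\C)$.
(These are the volumes of balls of radius $2\log\rho+O(1)$ in the hyperbolic plane
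and in hyperbolic $3$-space.) Comparing volumes, the number of $\gamma$ is
$\ll_R\prod_je^{n\delta_j|a_j|}=e^{hn}$.

(ii) Each of $\tilde x,\tilde xa,\dots,\tilde xa^n$ has a short line, and by
Lemma~\ref{lem:short} it is always the same line $\ell$. So $\ell$ is short at
$\tilde x\in\Omega_R$, and $\ell\gamma$ is short at $\widetilde{T^nx}\in\Omega_R$.
By Lemma~\ref{lem:short} again, the pair $(\ell,\ell\gamma)$ belongs to a finite set
that depends only on $R$. For each such pair $(\ell,\ell')$ fix, independently of
$n$, elements $\gamma'\in\Gamma$ and $p\in\SL_2(F)$ with $\ell\gamma'=\ell'$ and
$\ell p=F\cdot(0,1)$. If $\ell\gamma=\ell'$, then
$$p^{-1}\gamma\gamma'^{-1}p=\begin{pmatrix}\lambda&\beta\\0&\lambda^{-1}\end{pmatrix}$$
with $\lambda,\beta\in F$. This matrix determines $\gamma$ and also satisfies
\eqref{eqn:size}.

Both $\lambda$ and $\lambda^{-1}$ are eigenvalues of an element of $\Gamma$, so
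$\lambda$ is a unit of $\cO$. Moreover $\log|\sigma_j(\lambda)|=O_R(n+1)$ for all
$j$. By Dirichlet's unit theorem, the logarithmic embedding of $\cO^\times$ has
finite kernel and its image is a discrete group of rank $r+s-1$. This leaves
$\ll_R(n+1)^{r+s-1}$ choices for $\lambda$.

The entry $\beta$ lies in a fractional ideal that depends only on $p$, which is a
lattice in $\R^r\times\C^s$. By \eqref{eqn:size} it also lies in a product of
intervals and discs of radii $O_R(e^{n|a_j|/2})$. This leaves
$\ll_R\prod_je^{n\delta_j|a_j|/2}=e^{hn/2}$ choices for $\beta$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:main}}

Put $M_1=e^{h/2}M_0$ and let $M\ge M_0$. Since $Y_{R,N}$ grows with $R$, we may
assume that $R\ge M_1$. Let $x\in Y_{R,N}$ with $m_N(x)=m$.

Consider the maximal intervals of integers in $[0,N]$ during which the orbit of
$x$ stays in $X_{\ge M_0}$. Call such an interval an \emph{excursion} if the orbit
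visits $X_{\ge M}$ during it. If there are $k$ excursions, their endpoints cut
$[0,N]$ into $2k+1$ consecutive pieces, of which the even-numbered ones are the
excursions. Their lengths $n_1,\dots,n_{2k+1}\ge0$ add up to $N$.

By maximality and \eqref{eqn:speed}, an excursion starts in $X_{<M_1}$ unless it
starts at time $0$, and it ends in $X_{<M_1}$ unless it ends at time $N$. So the
$i$th piece starts and ends in $X_{<R_i}$, where $R_i=R$ for the first two and the
last two pieces, and $R_i=M_1$ for all the others. By \eqref{eqn:cocycle} and
Lemma~\ref{lem:count}, the points $x$ with a given sequence of lengths produce at
most
\begin{equation}\label{eqn:product}
\prod_{i\text{ odd}}D_{R_i}e^{hn_i}
\prod_{i\text{ even}}D_{R_i}(n_i+1)^{r+s-1}e^{hn_i/2}
\end{equation}
values of $\gamma_N(x)$.

All $m$ visits to $X_{\ge M}$ take place during excursions. By \eqref{eqn:speed}, a
visit during the $i$th piece is at distance at least $L_i=\frac2h\log(M/R_i)$ from
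both of its ends. An excursion contains at least one visit, so $n_i\ge2L_i$, and it
contains at most $n_i-2L_i+1$ visits. Therefore
\begin{equation}\label{eqn:visits}
e^{hm/2}\le\prod_{i\text{ even}}e^{h/2}R_i^2M^{-2}e^{hn_i/2}.
\end{equation}
Put $B=e^{h/2}M_1^2D_{M_1}^2$, which does not depend on $R$. At most four of the
$R_i$ differ from $M_1$, so \eqref{eqn:visits} shows that \eqref{eqn:product} is
$$\ll_R e^{hN-hm/2}\,(BM^{-2})^k\prod_{i\text{ even}}(n_i+1)^{r+s-1}.$$

It remains to sum over $k$ and the lengths. For $0<\epsilon\le1$ we have
$$S_0:=\sum_{n\ge0}e^{-\epsilon n}\ll\epsilon^{-1},\qquad
S_1:=\sum_{n\ge0}(n+1)^{r+s-1}e^{-\epsilon n}\ll\epsilon^{-(r+s)}.$$
Multiply each term by $e^{\epsilon N}\prod_ie^{-\epsilon n_i}=1$, and then let the
$n_i$ run freely over the nonnegative integers. The total number of values of
$\gamma_N(x)$ is
$$\ll_R e^{(h+\epsilon)N-hm/2}\,S_0\sum_{k\ge0}\bigl(BM^{-2}S_0S_1\bigr)^k.$$
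For $\epsilon=C_0M^{-2/(r+s+1)}$ the ratio of this geometric series is
$\ll C_0^{-(r+s+1)}$. Choose $C_0$ so large that the ratio is at most $1/2$, and
then choose $M_*\ge M_0$ so that $\epsilon\le1$ for all $M\ge M_*$. Neither choice
involves $R$, $N$ or $m$, and the proposition follows. \qed

\end{document}
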